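\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\K{\mathcal{K}}
\def\a{\alpha}
\def\o{\omega}
\def\k{\kappa}
\def\l{\lambda}
\def\tp{\operatorname{tp}}
\def\Aut{\operatorname{Aut}}
\def\cl{\operatorname{cl}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The categoricity theorem for universal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be a universal class with arbitrarily large models and $LS(\K)=\l$, categorical in some uncountable $\k\ge\l$. We prove that $\K$ is categorical in every $\mu\ge\min(\k,\chi)$ for some $\chi<\beth_{(2^\l)^+}$. After the models without large extensions are discarded, $\K$ is categorical in every $\mu>\l$, and these models are essentially vector spaces or trivial. In particular, Shelah's categoricity conjecture holds for universal classes with the conjectured threshold, which is $\beth_{\o_1}$ for classes defined in $L_{\o_1,\o}$. The threshold is optimal, and neither the existence of large models nor the uncountability of $\k$ can be dropped.
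\end{abstract}

\maketitle

\section{Introduction}

\noindent
A class $\K$ of $L$-structures is \emph{universal} if it is closed under isomorphisms, submodels and unions of chains \cite{shu}. It is then an abstract elementary class (AEC) with $LS(\K)=\l=|L|+\o$. Shelah's categoricity conjecture predicts that categoricity in one cardinal $\ge\beth_{(2^\l)^+}$ implies categoricity in all of them. For sentences of $L_{\o_1,\o}$ the predicted threshold is $\beth_{\o_1}$.

Vasey \cite{va1,va2} proved the conjecture for universal classes with the larger threshold $\beth_{\beth_{(2^\l)^+}}$. For universal $L_{\o_1,\o}$ sentences he obtained $\beth_{\beth_{\o_1}}$, and he left open whether $\beth_{\o_1}$ suffices. Sharper transfers are known under amalgamation hypotheses \cite{va3,le}, and from $\aleph_1$ when $2^{\aleph_0}<2^{\aleph_1}$ \cite{mv}. Two recent preprints treat arbitrary AECs: \cite{oa2} proves the conjecture for some threshold, and \cite{oa1} shows under CH that the threshold $\beth_{(2^\l)^+}$ fails.

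The closest work to ours is that of Hyttinen and Kangas \cite{hk}. They took up a question of Kirby: if a universal class is categorical in some $\k>\l$, is it categorical in every cardinal above $\l$, and are its models vector spaces or trivial? They observed that some small models have to be discarded first. With this correction they answered yes, provided that $\K$ has arbitrarily large models, $\k$ is \emph{regular} and $\k>\l^+$. Their bound on the size of the discarded models is $\beth_{(2^{\l^+})^+}$. We remove both restrictions on $\k$ and find the optimal bound.

\begin{theorem}\label{main}
Let $\K$ be a universal class with arbitrarily large models and $LS(\K)=\l$. Suppose $\K$ is categorical in some uncountable $\k\ge\l$. Let $\K^*$ be the class of those models in $\K_{>\l}$ that have an extension in $\K_{\ge\k}$.
\begin{enumerate}[(i)]
\item $\K^*$ is categorical in every $\mu>\l$, and $\K$ is categorical in every $\mu\ge\k$.
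\item $\K_{\ge\chi}\subseteq\K^*$ for some $\chi<\beth_{(2^\l)^+}$. If $\l=\o$ and $\K$ is the class of models of an $L_{\o_1,\o}$ sentence, then we can take $\chi<\beth_{\o_1}$.
\item Over a countably generated submodel, each model in $\K^*$ is coordinatised by a vector space or by a free $G$-set.
\end{enumerate}
\end{theorem}

The three parts are Theorems \ref{cat}, \ref{hanf} and \ref{structure}. Shelah's conjecture for universal classes follows, and with it a positive answer to Vasey's question (Corollary \ref{shelah}).

The bounds in (ii) cannot be lowered. The following is a variant of an example of Morley \cite{mo}; see also \cite{hk,mv}.

\begin{example}\label{ex1}
Let $\gamma<(2^\l)^+$ and $\a=\o+\gamma$. The vocabulary has unary predicates $P_\xi$ for $\xi<\l$, a binary relation $E$ and a binary function $f$. Fix distinct nonempty sets $Z_\beta\subseteq\l$ for $\beta<\a$, and say that $x$ has \emph{level} $\beta$ if $\{\xi\mid P_\xi(x)\}=Z_\beta$. Let $\K_1$ consist of the structures in which every element has a level, $xEy$ implies that $x$ has lower level than $y$, and for $x\ne y$ exactly one of $f(x,y)Ex$ and $f(x,y)Ey$ holds. The Mostowski collapse maps each such structure injectively into $V_\a$, and $(V_\a,\in)$ expands to a member of $\K_1$. Let $\K_0$ consist of the structures in which all relations are empty and $f(x,y)=x$. Then $\K_0\cup\K_1$ is a universal class, and it is categorical in an infinite $\mu$ if and only if $\mu>|V_\a|=\beth_\gamma$. If $\l=\o$ and $\gamma<\o_1$, it is defined by an $L_{\o_1,\o}$ sentence.
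\end{example}

Large models have to be assumed.

\begin{example}\label{ex2}
Let $M$ have universe $\l^+$. Give it $\l$ unary predicates that separate its points, and unary functions $f_\xi$, $\xi<\l$, with $\{f_\xi(\beta)\mid\xi<\l\}=\beta+1$ for all $\beta$. A structure has at most one embedding into $M$, so the structures that embed into $M$ form a universal class. The submodels of $M$ are its initial segments. Hence the class is categorical in $\l^+$ and has no larger model.
\end{example}

Finally, the transfer fails for $\k=\l=\o$. In Theorem \ref{countable} we construct a universal class with arbitrarily large models that is categorical in $\o$ and in no uncountable cardinal. This answers a question of Mazari-Armida and Vasey \cite[Section 4]{mv}.

Two ideas drive the proof of Theorem \ref{main}. The first deals with singular $\k$. We build a model of size $\k$ that is existentially closed over only a few of its subsets. One of these subsets must contain many of the indiscernible generators of the model, and permuting the generators spreads the property to all small subsets (Lemma \ref{sat}). The second idea deals with $\k\le\l^+$. We name countably many generators and use them to adjoin generic elements to any model. This replaces the averages of sequences of length $\l^+$ used in \cite{hk}, and gives an independence relation over models of size less than $\k$ (Lemma \ref{free}).

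Section \ref{seccat} proves parts (i) and (ii), Section \ref{secvec} proves part (iii), and Section \ref{seccount} gives the countable counterexample.

The route through a minimal type goes back to Baldwin and Lachlan \cite{bl}, and was brought to universal classes in \cite{hk}. Lemma \ref{sat} for regular $\k>\l^+$ is in \cite{hk}, and its chain argument is in the style of Lindstr\"om \cite{li}. Lemmas \ref{stab} and \ref{ind} are standard arguments of Morley and Shelah \cite{sh}; bounding the length of the order property is also a step in \cite{va2}. The dichotomy in Section \ref{secvec} is essentially Zilber's theorem on quasi-Urbanik structures \cite{zi}, which is how \cite{hk} obtains it; see also \cite{hr}. We prove it directly in the form that we need.

\section{Categoricity transfer}\label{seccat}

\noindent
Let $\K$ be a universal class of $L$-structures and $\l=|L|+\o$. Models and their extensions are members of $\K$. We write $\gen X$ for the submodel generated by $X$, and $a\in X$ for a finite tuple from $X$ unless we speak of an element. All types are complete quantifier free types of finite tuples, and indiscernibility refers to these types. A sequence is \emph{indiscernible} if every reordering of it is order indiscernible with the same types.

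A structure is in $\K$ if and only if its finitely generated substructures are. Thus any coherent assignment of types realised in $\K$ to the finite tuples from a set $X$ determines a model generated by $X$. In particular, an infinite sequence that is order indiscernible over $B$ can be \emph{stretched} over $B$ to any order type without leaving $\K$.

We use two classical results; see \cite{mo}, \cite[VII.5]{sh} and \cite{ke}.

\begin{fact}\label{morley}
\begin{enumerate}[(i)]
\item Suppose that for each $\nu<\beth_{(2^\l)^+}$ we are given a sequence of $n$-tuples in a model, indexed by a linear order of size at least $\nu$. Then some model contains an infinite order indiscernible sequence, each finite subsequence of which has the type of a subsequence of one of the given sequences.
\item An $L_{\o_1,\o}$ sentence that has a model of size at least $\nu$ for each $\nu<\beth_{\o_1}$ has arbitrarily large models.
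\end{enumerate}
\end{fact}

From now on, assume that $\K$ has arbitrarily large models and is categorical in an uncountable $\k\ge\l$.

Fix an infinite order indiscernible sequence of distinct elements. For a linear order $I$, let $F(I)$ be the model generated by its stretch to $I$. We identify the generators with the points of $I$. Every model of size $\k$ is isomorphic to $F(\k)$. Put
$$\theta=|F(\o)|\le\l.$$
Then $\theta<\k$. Indeed, otherwise $F(\k)\cong F(\o)$, so $F(\k)=F(J)$ for a countable $J\subseteq\k$. But two distinct points of $\k\setminus J$ lie in the same cut over $J$. They have the same type over $F(J)$ and so cannot belong to it. Note that a fixed set of $\theta$ terms suffices to express every element of every $F(I)$ in the generators.

\begin{lemma}\label{stab}
\begin{enumerate}[(i)]
\item If $N\in\K_{\ge\k}$, $B\subseteq N$ and $|B|+\theta\le\mu<\k$, then $N$ realises at most $\mu$ types over $B$.
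\item Every infinite order indiscernible sequence of tuples in a model is indiscernible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A counterexample would lie in a submodel of size $\k$, so assume $N=F(\k)$. Choose $J\subseteq\k$ with $|J|\le\mu$ and $B\subseteq F(J)$. The type of $t(i_1,\dots,i_n)$ over $B$ is determined by the terms $t$ and the position of $i_1<\dots<i_n$ relative to $J$. Since $J$ is well ordered, there are at most $\mu$ possibilities.

(ii) Otherwise, transposing some two neighbouring entries changes the type of a finite subsequence. Take a linear order $I$ of size $\theta^+$ without endpoints, with a subset $Z$ of size $\theta$ that has a point strictly between any two points of $I$. (Use a suborder of $\mathbb Q^\mu$, where $\mu$ is least with $2^\mu>\theta$.) Stretch the sequence to $(b_i)$, indexed by an extension of $I$ of size $\k$. Given $x<x'$ in $I$, choose $y\in Z$ between them, and choose the remaining entries from $Z$ below $x$ and above $x'$. This shows that $b_x$ and $b_{x'}$ have different types over $\{b_z\mid z\in Z\}$, contradicting (i).
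\end{proof}

Hence $F(I)$ depends only on the set $I$, and every permutation of $I$ induces an automorphism of $F(I)$. The next lemma is the key to the singular case.

\begin{lemma}\label{sat}
Let $B\subseteq M\in\K_\k$ with $|B|<\k$. Every type over $B$ realised in an extension of $M$ is realised in $M$.
\end{lemma}

\begin{proof}
Say that $B$ is \emph{settled} in $M$ if this conclusion holds. Then $B$ stays settled in all extensions of $M$, and every subset of $\gen B$ is settled too.

Any $B\subseteq M\in\K_\k$ with $|B|<\k$ is settled in some extension of size $\k$. Otherwise we could build a continuous chain in $\K_\k$ of length $(|B|+\theta)^+\le\k$, realising a new type over $B$ at each step, against Lemma \ref{stab}(i).

Build $M_0\subseteq M_1\subseteq\cdots$ in $\K_\k$ as follows. Write $M_n$ as an increasing union of sets $X^n_i$, $i<cf(\k)$, each of size less than $\k$. Obtain $M_{n+1}$ by settling these sets one after another. The union $M_\o$ of the $M_n$ has size $\k$, so we may write $M_\o=F(I)$ with $|I|=\k$.

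Let $\theta\le\mu<\k$. Since $\mu^+\le\k$ is regular and uncountable, some $M_n$ contains $\mu^+$ points of $I$. An increasing union of sets of size less than $\mu$ has size at most $\mu$. So some $X^n_i$ contains a set $J\subseteq I$ of size $\mu$, and $F(J)$ is settled in $M_\o$.

Any subset of $M_\o$ of size at most $\mu$ lies in $F(J')$ for some $J'\subseteq I$ of size $\mu$. A permutation of $I$ carries $J$ onto $J'$, and automorphisms preserve settledness. So all subsets of size less than $\k$ are settled in $M_\o$. By categoricity, the same holds in $M$.
\end{proof}

We now name countably many generators. Below, $U$ is a countably infinite set of new points.

\begin{definition}
For a countably infinite set $C$, let $\K(C)$ be the class of structures $N\supseteq F(C)$ such that the type over $C$ of each tuple from $N$ is realised in $F(C\cup U)$.
\end{definition}

The class $\K(C)$ is contained in $\K$. It is closed under unions of chains and under submodels containing $C$. A subset $X$ of one of its members generates over $C$ a model of size $|X|+\theta$.

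By \emph{almost all} $c\in C^n$ we mean all tuples of distinct points that avoid some fixed finite set. A tuple from $F(C\cup U)$ involves only finitely many generators. Hence, for $a\in N\in\K(C)$, the type $\tp(ac/\emptyset)$ is the same for almost all $c\in C^n$. Given a set $I$ of new points, let $N[I]$ be the model generated by $N\cup I$ in which
$$\tp(au/\emptyset)=\tp(ac/\emptyset)\quad\text{for almost all }c\in C^n,$$
whenever $a\in N$ and $u$ is an $n$-tuple of distinct points of $I$. Such a tuple $u$ is called \emph{generic} over $N$. The following properties come straight from the definition.
\begin{enumerate}[(a)]
\item $F(C\cup J)[I]=F(C\cup J\cup I)$.
\item If $C\subseteq A\subseteq N$, $a\in N$ and $u$ is generic over $N$, then $\tp(au/A)$ depends only on $\tp(a/A)$. Together with (a), this gives $N[I]\in\K(C)$.
\item $A[I]\subseteq N[I]$ if $A\subseteq N$ are in $\K(C)$, and $N[I][J]=N[I\cup J]$. Permutations of $I$ induce automorphisms of $N[I]$ over $N$, and $|N[I]|=|N|+|I|$.
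\end{enumerate}
In particular, every member of $\K(C)$ has arbitrarily large extensions.

\begin{lemma}\label{name}
\begin{enumerate}[(i)]
\item Let $F(I)\subseteq N\in\K$ and let $C\subseteq I$ be countably infinite. Suppose that for each $d\in N$ some infinite sequence of distinct points of $I\setminus C$ is order indiscernible over $Cd$. Then $N\in\K(C)$.
\item If $|N|>\theta$ and $N$ has an extension in $\K_{\ge\k}$, then $N$ is isomorphic to a member of $\K(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Stretch the sequence over $Cd$ to a sequence $J$ of length $\k$. The resulting model contains $d$ and $F(C\cup J)$. By Lemma \ref{sat}, $\tp(d/C)$ is realised in $F(C\cup J)$, and hence in $F(C\cup U)$.

(ii) We first note:

\smallskip
\noindent$(*)$ \emph{If $X,B\subseteq N$, $|X|=\theta^+$ and $|B|\le\theta$, then some subset of $X$ of size $\theta^+$ is indiscernible over $B$.}
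\smallskip

\noindent
Indeed, $X\cup B$ lies in a copy of $F(\k)$, and $B\subseteq F(J)$ with $|J|\le\theta$. By the pigeonhole principle and the $\Delta$-system lemma, $\theta^+$ elements of $X$ have the form $t(s,u_\xi)$. Here the term $t$ and the tuple of generators $s$ are fixed, and the $u_\xi$ are pairwise disjoint tuples of distinct generators outside $J\cup s$. These elements are indiscernible over $B$.

Take an indiscernible $X\subseteq N$ of size $\theta^+$ and stretch it to $X'$ of size $\k$. Then $\gen{X'}\cong F(\k)$. So a copy of $F(\theta^+)$ lies in $\gen{X''}$ for some $X''\subseteq X'$ of size $\theta^+$, and $\gen{X''}\cong\gen X$. We may therefore assume $F(\theta^+)\subseteq N$ and $C\subseteq\theta^+$. By $(*)$, part (i) applies.
\end{proof}

Call a member of $\K(C)$ \emph{small} if it has size $\theta$. By a type over a small $A$ we mean one realised in an extension of $A$ that belongs to $\K(C)$. It is \emph{non-algebraic} if it is not realised in $A$.

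\begin{lemma}\label{free}
Let $q$ be a type over a small $A$, and let $A\subseteq B\in\K(C)$.
\begin{enumerate}[(i)]
\item $q$ is realised in $A[U]$, say by $t(a,u)$ with $a\in A$ and $u\in U$.
\item The type of $t(a,u)$ over $B$ in $B[U]$ depends only on $q$. We denote it by $q|B$.
\item If $q$ is non-algebraic, then $q|B$ is not realised in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $N\in\K(C)$ realises $q$, apply Lemma \ref{sat} to $A[\k]\subseteq N[\k]$.

(ii) Let $b\in B$. By (i), $\tp(b/A)$ is realised by some $s(a',v)$ with $a'\in A$, and we may take $v\in U$ disjoint from $u$. As $u$ is generic over both $B$ and $A[v]$, property (b) gives
$$\tp(b,t(a,u)/A)=\tp(s(a',v),t(a,u)/A).$$
As $v$ is generic over $A[u]$, the right side is determined by $s$, $a'$ and $q$.

(iii) If $q|B$ is realised in $B$, then $t(a,u)=b$ for some $b\in B$. So $t(a,c)=b$ for almost all $c$, and $b\in A$.
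\end{proof}

Clearly $(q|B)|B'=q|B'$ when $B$ is small and $B\subseteq B'$.

\begin{definition}
A non-algebraic $1$-type $p$ over a small $A$ is \emph{minimal} if, whenever $A\subseteq B\subseteq N$ are in $\K(C)$, every realisation of $p$ in $N\setminus B$ realises $p|B$.
\end{definition}

If minimality fails, then it fails for some $B$ that is finitely generated over $A$.

\begin{lemma}\label{min}
For some finite set $S$ there is a minimal type over $F(C\cup S)$.
\end{lemma}

\begin{proof}
Suppose not. We construct finite sets $S_0\subseteq S_1\subseteq\cdots$ and non-algebraic $1$-types $p_n$ over $A_n=F(C\cup S_n)$ such that $p_n\subseteq p_{n+1}\ne p_n|A_{n+1}$. Let $S_0=\emptyset$ and let $p_0$ be the type of a generic point.

As $p_n$ is not minimal, it has a non-algebraic extension $r\ne p_n|B$ over some $B$ finitely generated over $A_n$. By Lemma \ref{free}(i) we may assume that $B\subseteq A_n[S]$ for a finite set $S$. Put $S_{n+1}=S_n\cup S$ and $p_{n+1}=r|A_{n+1}$. This is non-algebraic by Lemma \ref{free}(iii).

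Since $\K(C)$ is closed under unions of chains, $\bigcup_np_n$ is a type over the small model $\bigcup_nA_n$. By Lemma \ref{free}(i) it is realised by some $t(a,u)$ with $u$ generic, and $a\in A_n$ for some $n$. Then $p_{n+1}=p_n|A_{n+1}$, a contradiction.
\end{proof}

Fix a minimal type $p$ over $A_0=F(C\cup S)$. Let $C'$ be a new countably infinite set, and put
$$C_1=C\cup S\cup C',\qquad A=F(C_1).$$
Then $\K(C_1)\subseteq\K(C)$. For $N\in\K(C_1)$, the model $N[I]$ is the same whether it is computed from $C$ or from $C_1$. Moreover, if $e\in N\in\K(C_1)$ and $v$ is generic over $N$, then
\begin{equation}\label{spare}
\tp(ev/A_0)=\tp(ec/A_0)\quad\text{for almost all }c\in(C')^{|v|}.
\end{equation}
To see this, realise $\tp(e/C_1)$ in $F(C_1\cup U)$ and let $c$ avoid the generators involved.

\begin{lemma}\label{vaught}
If $N\subsetneq N'$ are in $\K(C_1)$, then $p$ is realised in $N'\setminus N$.
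\end{lemma}

\begin{proof}
Pick an element $d\in N'\setminus N$. Closing off in $\o$ steps, we find a small $N_0$ with $A\subseteq N_0\subseteq N$ and $\gen{N_0,d}\cap N=N_0$. Replacing $N$ and $N'$ by $N_0$ and $\gen{N_0,d}$, we may assume that $N$ is small.

Let $t(a,u)$ realise $\tp(d/N)$ as in Lemma \ref{free}. In $N[\k]$, put $d_i=t(a,u_i)$ for pairwise disjoint generic tuples $u_i$, $i<\k$. The $d_i$ are indiscernible over $N$, and they are distinct by Lemma \ref{free}(iii). Thus $\gen{N,d_i}_{i<\k}$ has size $\k$. By Lemma \ref{sat} it contains a realisation $b$ of $p|N$. We may write $b=s(a',d_1,\dots,d_k)$ with $a'\in N$.

For some $j\le k$, replacing $d_j$ by $d_0$ changes this value. Otherwise indiscernibility would give $b=s(a',d_{k+1},\dots,d_{2k})\in N[u_{k+1},\dots,u_{2k}]$, against Lemma \ref{free}(iii). Say $j=k$, and let $v=u_1\cdots u_{k-1}$. Then there are a term $r$ and $a''\in N$ such that
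$$r(a'',v,d_k)\text{ realises }p\qquad\text{and}\qquad r(a'',v,d_k)\ne r(a'',v,d_0).$$
The tuple $v$ is generic over $N[u_0,u_k]$. By \eqref{spare}, both statements remain true with some $c\in C'$ in place of $v$. Now $a''c\in N$, and $d_0$ and $d_k$ have the same type over $N$, so $r(a'',c,d_k)\notin N$. Finally, $d$ has the same type over $N$ as $d_k$. Hence $r(a'',c,d)$ realises $p$ and lies in $N'\setminus N$.
\end{proof}

Call a sequence $(b_i)_{i<\a}$ of realisations of $p$ in $N\in\K(C_1)$ \emph{independent} if $b_i\notin\gen{A,b_j}_{j<i}$ for all $i$.

\begin{lemma}\label{basis}
Independent sequences are indiscernible over $A$, and any two of the same length have the same type over $A$. Each $N\in\K(C_1)$ is generated over $A$ by any maximal independent sequence.
\end{lemma}

\begin{proof}
By minimality, $b_i$ realises $p|\gen{A,b_j}_{j<i}$. By induction on $i$, the type of the sequence over $A$ is therefore determined by its length. If $t(a,u)$ realises $p$ with $a\in A_0$, then the elements $t(a,u_i)$, for pairwise disjoint $u_i$ generic over $A$, form an independent sequence. This sequence is indiscernible over $A$. The last statement follows from Lemma \ref{vaught}.
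\end{proof}

\begin{theorem}\label{cat}
For each $\mu>\theta$ there is, up to isomorphism, exactly one model of size $\mu$ that has an extension in $\K_{\ge\k}$. In particular, $\K^*$ is categorical in every $\mu>\l$, and $\K$ is categorical in every $\mu\ge\k$.
\end{theorem}

\begin{proof}
$F(\mu)$ is such a model. By Lemma \ref{name}(ii), applied to $C_1$, any such model may be assumed to lie in $\K(C_1)$. It is then generated over $A$ by an independent sequence, which has size $\mu$ because $\mu>\theta$. By Lemma \ref{basis} this determines the model.
\end{proof}

It remains to bound the size of the models outside $\K^*$. Let $H=\beth_{\o_1}$ if $\l=\o$ and $\K$ is the class of models of an $L_{\o_1,\o}$ sentence, and let $H=\beth_{(2^\l)^+}$ otherwise. In both cases $H$ is a strong limit cardinal of uncountable cofinality.

\begin{lemma}\label{ind}
There is $\chi_0$ with $\l<\chi_0<H$ such that the following holds for all $\nu\ge\chi_0$. If $B,X\subseteq N\in\K$, $|B|\le\l$ and $|X|>2^\nu$, then $X$ contains a sequence of $\nu$ distinct elements that is order indiscernible over $B$.
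\end{lemma}

\begin{proof}
An \emph{$n$-ladder} is a linearly ordered sequence $(a_i,a_i',b_i)$ in a model, where $a_i,a_i'$ are $n$-tuples and $b_i$ is an element, such that
$$\tp(a_ib_j/\emptyset)=\tp(a_i'b_j/\emptyset)\iff j<i.$$
By Lemma \ref{stab}(ii), no infinite $n$-ladder is order indiscernible. So by Fact \ref{morley}(i), the sizes of $n$-ladders are bounded below $\beth_{(2^\l)^+}$.

In the $L_{\o_1,\o}$ case, add a linear order on the universe and $2n+1$ unary functions to the vocabulary. An $L_{\o_1,\o}$ sentence can then say that a model carries an $n$-ladder indexed by its universe. This sentence does not have arbitrarily large models. Since an infinite ladder generates a model of its own size, Fact \ref{morley}(ii) bounds the sizes of $n$-ladders below $\beth_{\o_1}$.

In either case, choose a regular $\chi_0$ with $\l<\chi_0<H$ such that, for every $n$, there is no $n$-ladder of size $\chi_0$.

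Let $\nu,B,X,N$ be given. By a chain of length $\nu^+$, find $Y$ with $B\subseteq Y\subseteq N$ and $|Y|\le2^\nu$ that has the following property: over any subset of $Y$ of size at most $\nu$, each $1$-type realised in $X$ is realised in $X\cap Y$. Pick an element $b\in X\setminus Y$.

We claim that there is $Z$ with $B\subseteq Z\subseteq Y$ and $|Z|<\chi_0$ such that tuples from $Y$ with the same type over $Z$ have the same type over $Zb$. Suppose not. For $i<\chi_0$, let $Z_i$ consist of $B$ and everything chosen before stage $i$. Choose $a_i,a_i'\in Y$ with the same type over $Z_i$ but not over $Z_ib$. After appending a tuple from $Z_i$ to both, we have $\tp(a_ib/\emptyset)\ne\tp(a_i'b/\emptyset)$. Let $b_i\in X\cap Y$ realise $\tp(b/Z_ia_ia_i')$. For some $n$, the $a_i$ have length $n$ at $\chi_0$ many stages. These stages form an $n$-ladder, a contradiction.

For $i<\nu$, let $c_i\in X\cap Y$ realise the type of $b$ over $Z\cup\{c_j\mid j<i\}$. The $c_i$ are distinct since $b\notin Y$. If two increasing tuples from this sequence have the same type over $Z$, they still do after we append $b$, and hence after we append any later $c_i$ to each. By induction, the sequence is order indiscernible over $Z$.
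\end{proof}

\begin{theorem}\label{hanf}
There is $\chi<H$ such that $\K_{\ge\chi}\subseteq\K^*$.
\end{theorem}

\begin{proof}
Let $\nu=(2^{\chi_0})^+$ and $\chi=(2^\nu)^+<H$, and let $N\in\K_{\ge\chi}$. By Lemma \ref{ind}, $N$ contains an order indiscernible sequence of $\nu$ distinct elements. It generates a model of size $\nu$ which, by stretching, has arbitrarily large extensions. By Theorem \ref{cat} this model is isomorphic to $F(\nu)$, so assume $F(\nu)\subseteq N$.

Let $C\subseteq\nu$ be countably infinite. For each $d\in N$, apply Lemma \ref{ind} with $\chi_0$ in place of $\nu$ to the set of generators $\nu\setminus C$ and to $B=Cd$. Lemma \ref{name}(i) now gives $N\in\K(C)$. So $N\subseteq N[\k]$, and $N\in\K^*$.
\end{proof}

\begin{corollary}\label{shelah}
A universal class $\K$ with $LS(\K)=\l$ that is categorical in some cardinal $\ge\beth_{(2^\l)^+}$ is categorical in all such cardinals. If $\l=\o$ and $\K$ is defined by an $L_{\o_1,\o}$ sentence, the same holds with $\beth_{\o_1}$. Neither threshold can be lowered.
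\end{corollary}

\begin{proof}
By Fact \ref{morley}, $\K$ has arbitrarily large models. Apply Theorems \ref{cat} and \ref{hanf}, and Example \ref{ex1} for the last statement.
\end{proof}

\section{The structure of the models}\label{secvec}

\noindent
We keep the assumptions of Section \ref{seccat} and fix $N\in\K^*$. We may assume $N\in\K(C_1)$. Let $P$ be the set of realisations of $p|A$ in $N$, that is, of realisations of $p$ outside $A$. Write $[X]=\gen{A\cup X}$.

By Lemma \ref{basis}, any reordering of an independent sequence is independent. This gives exchange, so $X\mapsto[X]\cap P$ is a pregeometry on $P$. Its dimension is infinite. The same lemma shows that any bijection between two bases extends to an automorphism of $N$ over $A$, and that each submodel containing $A$ is generated over $A$ by its points in $P$.

A \emph{flat} is a submodel $[X]$ with $X$ finite. It has a finite basis in $P$, and dimension and independence of flats refer to the pregeometry. For a flat $B$, the group $\Aut(N/B)$ is transitive on the $n$-tuples from $P$ that are independent over $B$. Its fixed points in $P$ are exactly those in $B$.

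\begin{definition}
Let $B$ be a flat. A \emph{$B$-map} is a function $P\setminus B\to P\setminus B$ that commutes with $\Aut(N/B)$. Two such maps, over possibly different flats, have the same \emph{germ} if they agree outside some flat. A germ is \emph{defined over $B$} if it is the germ of a $B$-map.
\end{definition}

A $B$-map sends $x$ into $[B,x]$. Conversely, if $x,y\in P\setminus B$ and $y\in[B,x]$, then exactly one $B$-map sends $x$ to $y$. By exchange, $B$-maps are bijections, and they restrict to $B'$-maps for flats $B'\supseteq B$. If a $B$-map and a $B'$-map agree at one point outside $[B,B']$, then they agree at all such points.

The germs form a group $G$ under composition, on which $\Aut(N/A)$ acts by conjugation. When $f$ is defined over $B$ and $x\notin B$, we write $f(x)$ for the value of the $B$-map.

\begin{lemma}\label{germ}
\begin{enumerate}[(i)]
\item If $f\in G$ is defined over $B$ and over $B'$, and these flats are independent over $B_0\subseteq B\cap B'$, then $f$ is defined over $B_0$.
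\item A germ is defined over $B$ if and only if it is fixed by $\Aut(N/B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\in P\setminus[B,B']$, the point $f(x)$ lies in both $[B,x]$ and $[B',x]$, hence in $[B_0,x]$.

(ii) Suppose $f$ is fixed by $\Aut(N/B)$ and defined over $B'\supseteq B$. Choose $\sigma\in\Aut(N/B)$ with $\sigma B'$ independent from $B'$ over $B$. Then $f=\sigma f$ is also defined over $\sigma B'$, and (i) applies. The converse is clear.
\end{proof}

\begin{lemma}\label{two}
Let $f$ be defined over $B$, and let $x_1,x_2\in P$ be independent over $B$. Then $f$ is defined over $E=[x_1,x_2,f(x_1),f(x_2)]$.
\end{lemma}

\begin{proof}
Choose $\sigma\in\Aut(N/E)$ such that $[\sigma B,E]$ is independent from $[B,E]$ over $E$. If $\sigma f=f$, we are done by Lemma \ref{germ}(i). Otherwise $x_1\in[B,\sigma B]$, since the $B$-map $f$ and the $\sigma B$-map $\sigma f$ agree at $x_1$.

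Let $\tau$ be the automorphism of $[B,E]=[B,x_1,x_2]$ over $B$ that swaps $x_1$ and $x_2$. It preserves $E$. So $\sigma\tau\sigma^{-1}$ is an automorphism of $[\sigma B,E]$ over $\sigma B$ that agrees with $\tau$ on $E$. Take a basis of $E$ and extend it to bases of the two flats. The union is a basis of $[B,\sigma B,E]$, and the two maps together send it to another basis of this flat. Hence they have a common extension to an automorphism of $N$. It fixes $[B,\sigma B]$ pointwise and moves $x_1$, a contradiction.
\end{proof}

In fact one value is enough.

\begin{lemma}\label{one}
Let $f$ be defined over $B$ and let $x\in P\setminus B$. Then $f$ is defined over $[x,f(x)]$.
\end{lemma}

\begin{proof}
Suppose this fails for one $x\in P\setminus B$, and hence for all. If $x,x'$ are independent over $B$, then $f(x')\notin[x,f(x),x']$, and symmetrically. So $f(x)$ and $f(x')$ are independent over $[x,x']$.

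Let $k=\dim B+1$. Take conjugates $(B_i,f_i)$, $1\le i\le k$, of $(B,f)$ with the flats $B_i$ independent over $A$. Let $x_1,x_2,x_3$ be independent over $B^*=[B_1,\dots,B_k]$, and put
$$X=[x_1,x_2,x_3],\qquad E_j=[f_1(x_j),\dots,f_k(x_j)]\quad(j=1,2,3).$$
For $j\ne j'$, the flats $[B_i,x_j,x_{j'}]$ and $X$ are jointly independent over $[x_j,x_{j'}]$. So the $2k$ points $f_i(x_j)$, $f_i(x_{j'})$ are independent over $X$.

An automorphism over $B^*$ that sends $x_1$ to $x_j$ induces an isomorphism $w_1\mapsto w_j$ from $E_1$ onto $E_j$. Let $w_1\in E_1\cap P$. Then $w_1\ne w_2$, so $w_1\in[B^*,x_1]\setminus B^*$. Hence a single $B^*$-map sends $x_j$ to $w_j$ for $j=1,2,3$. By Lemma \ref{two},
\begin{equation}\label{three}
\text{each of }w_1,w_2,w_3\text{ lies in the flat generated by }X\text{ and the other two.}
\end{equation}

As $\dim E_1=k$, we can identify $[B,x]$ with $E_1$ by an automorphism over $A$. Let $B_j',u_j,v_j,g_j$ be the copies of $B,x,f(x),f$ that this gives for $E_j$. By \eqref{three} there are an $[X,u_2]$-map $h$ with $h(u_1)=u_3$ and an $[X,v_2]$-map $h'$ with $h'(v_1)=v_3$. Also by \eqref{three}, $B_3'\subseteq[X,B_1',B_2']$.

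Thus $g_1,g_3,h,h'$ are all defined over $[X,B_1',E_2]$. The point $u_1$ lies outside this flat, and $g_3h(u_1)=v_3=h'g_1(u_1)$. So $g_3h=h'g_1$, and $g_3$ is defined over $[X,E_1,u_2,v_2]$.

Exchanging the indices $1$ and $2$, we get $g_3l=l'g_2$ with $l,l'$ defined over $[X,E_1]$. Therefore $g_2$ is defined over $[X,E_1,u_2,v_2]$. It is also defined over $E_2$, and these two flats are independent over $[u_2,v_2]$. By Lemma \ref{germ}(i), $g_2$ is defined over $[u_2,v_2]$. This contradicts the choice of $f$.
\end{proof}

\begin{theorem}\label{structure}
Every $N\in\K^*$ has a countably generated submodel $A^*$ and a type over $A^*$ whose set of realisations $P^*$ has the following properties. Put $\cl(X)=\gen{A^*\cup X}\cap P^*$. The map $B\mapsto B\cap P^*$ is a bijection from the submodels containing $A^*$ onto the closed subsets of $P^*$. Every tuple from $N$ generates the same submodel over $A^*$ as some finite tuple from $P^*$. Moreover, one of the following holds.
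\begin{enumerate}[(i)]
\item A group $G$ of size at most $\l$ acts freely on $P^*$, and $\cl(X)=GX$. The group $\Aut(N/A^*)$ restricts isomorphically onto the automorphism group of the $G$-set $P^*$.
\item $P^*$ can be identified with $V\setminus W$, where $W\subseteq V$ are vector spaces over a division ring $R$ and $|W|,|R|\le\l$. We have $\cl(X)=\operatorname{span}(W\cup X)\setminus W$. The group $\Aut(N/A^*)$ restricts isomorphically onto the group of linear automorphisms of $V$ that fix $W$ pointwise.
\end{enumerate}
\end{theorem}

\begin{proof}
We will take $A^*$ to be a flat and $P^*=P\setminus A^*$. Everything before the dichotomy then follows from the remarks at the start of this section. At most $\theta\le\l$ germs are defined over any given flat.

Suppose first that every germ is defined over $A$, and let $A^*=A$. Then $G$ is the group of $A$-maps. It acts freely on $P$, with orbits $[x]\cap P$. If $x\notin B$ and $y\in P\cap[B,x]\setminus B$, then the $B$-map sending $x$ to $y$ is the restriction of an $A$-map, so $y\in Gx$. By induction, $\cl(X)=GX$. The bases are thus the sets of orbit representatives, and (i) follows.

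Suppose now that some germ is not defined over $A$. Fix $o\in P$, and put $A^*=[o]$ and $\Gamma=\Aut(N/A^*)$. Let $G'$ be the set of germs not defined over $A^*$. It is nonempty by Lemma \ref{germ}(i), since every germ has a conjugate defined over a flat that omits $o$.

\smallskip
\emph{Germs as points.}
Let $f\in G'$ be defined over $B$, and take $x\in P\setminus[B,o]$. By Lemma \ref{one}, $f$ is defined over $[x,f(x)]$. This flat omits $o$, since otherwise $f(x)\in[o,x]$ and $f\notin G'$. So $f$ has a value at $o$.

This value does not depend on the flat used. Indeed, let $f$ be defined over $B_1$ and $B_2$, both omitting $o$, and take $x\notin[B_1,B_2,o]$. Then $[x,f(x)]\subseteq[B_i,x]$ and $o\notin[B_i,x]$. So both maps agree at $o$ with the $[x,f(x)]$-map.

By Lemma \ref{one}, $f$ is defined over $[o,f(o)]$. Hence $f\mapsto f(o)$ is a $\Gamma$-equivariant map $G'\to P^*$ that preserves stabilisers. It maps each $\Gamma$-orbit in $G'$ bijectively onto $P^*$. By Lemma \ref{germ}(ii), $f$ is defined over a flat $B\supseteq A^*$ if and only if $f(o)\in B$.

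From now on all flats contain $o$, and independence is over $A^*$. We treat $f\in G'$ as the point $f(o)$ when forming flats, and write $f\in B$ if $f$ is defined over $B$. Exchange holds for germs. The group $\Aut(N/B)$ is transitive on the members of a $\Gamma$-orbit that lie outside $B$.

\smallskip
\emph{The group $V$.}
Let $f,g,h$ be independent members of one orbit in $G'$, and let $T\subseteq G'$ be the orbit of $f^{-1}g$. Then $T^{-1}=T$. The elements $f^{-1}g$ and $g^{-1}h$ of $T$ are independent, and their product lies in $T$. So the product of any two independent elements of $T$ lies in $T$. Put
$$V=\{v\in G\mid vt\in T\text{ for some (equivalently, all) }t\in T\setminus[v]\}.$$
This is a $\Gamma$-invariant subgroup containing $T$. If $v\in V\cap G'$ and $t\in T\setminus[v]$, then $vt$ and $t^{-1}$ are independent, so $v\in T$. Thus $V=T\cup W$, where $W=V\setminus G'$ is the group of fixed points of $\Gamma$ in $V$. We identify $T$ with $P^*$. For any flat $B$, each $v\in V$ is a product $(vs)s^{-1}$ of two elements of $T\setminus B$; just take $s\notin[B,v]$.

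We show that $V$ is abelian, following Reineke's argument \cite{re}. Let $s,t\in T$ be independent and put $c=sts^{-1}$. Some $\sigma\in\Gamma$ fixes $t$ and sends $s$ to $st$. It fixes $c$ and moves $s$. So $s\notin[t,c]$, and $c\in[t]$ by exchange. Hence $s't(s')^{-1}=c$ for all $s'\in T\setminus[t]$. Taking $s'\notin[s,t]$, we see that $s^{-1}s'$ commutes with $t$ and is independent from it. Therefore any two independent elements of $T$ commute. By the product decomposition above, each $v\in V$ commutes with $T\setminus[v]$, and so with all of $V$. We now write $V$ additively. An endomorphism of $V$ that is constant outside a flat is zero, since we can find $t,t',t+t'$ all outside that flat.

\smallskip
\emph{The division ring.}
Let $R$ be the ring of endomorphisms of $V$ that commute with $\Gamma$. Let $0\ne\a\in R$ and $t\in T$. Then $\a t\in[t]$. Also $\a t\notin W$, as otherwise $\a$ is constant on $T$. So $t$ and $\a t$ have the same stabiliser, and $\a$ permutes $T$. It is surjective because $T$ generates $V$. It is injective because $\a v=0$ gives $\a(t+v)=\a t$ for $t\notin[v]$. Thus $R$ is a division ring and $W$ is a subspace. Since $\a$ is determined by $\a t\in[t]$, we have $|R|\le\l$.

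\begin{claim}\label{linear}
Let $B$ be a flat, $t\in T\setminus B$ and $z\in V\cap[B,t]$. Then $z=\a t+w$ for some $\a\in R$ and $w\in V\cap B$.
\end{claim}

\begin{proof}
We may assume $z\notin B$, so that $z=\varphi(t)$ for a $B$-map $\varphi$. Let $a,b\in T$ be independent over $B$, and let $g$ be the germ of $x\mapsto\varphi(x+a)+b$. An automorphism that fixes $B$, $a$ and $g$ also fixes $b$. So $b\in[B,a,g]$, whence $g\notin[B,a]$, and $a\notin[B,g]$ by exchange.

Take $\sigma\in\Aut(N/[B,g])$ with $\sigma a\notin[B,a]$, and put $c=\sigma a-a\in T\setminus B$. Since $\sigma g=g$, we have $\varphi(y+c)-\varphi(y)=b-\sigma b$ for all $y$ outside some flat.

Consider the set of all $c\in V$ for which $\varphi(y+c)-\varphi(y)$ is constant outside some flat, or equivalently on $T\setminus[B,c]$. It is a subgroup, invariant under $\Aut(N/B)$, and it meets $T\setminus B$. So it is all of $V$. The constant $\a(c)$ defines an endomorphism $\a$ of $V$ that commutes with $\Aut(N/B)$.

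For $y,y'$ independent over $B$ we get $\varphi(y')-\varphi(y)=\a(y'-y)$. Thus $w=\varphi(y)-\a(y)$ does not depend on $y\in T\setminus B$. It follows that $w\in B$ and that $\a$ restricts to a $B$-map.

It remains to see that $\a\in R$. Let $b\in T\setminus B$, and let $g'$ be the germ of $x\mapsto\a(x)+b$. If $\sigma\in\Gamma$ fixes $g'$, then $\sigma\a\sigma^{-1}-\a$ is constant outside a flat. So it is zero, and $\sigma b=b$. Hence $b\in[g']$, so $[g']=[b]$, and the germ of $\a$ is defined over $[b]$. It is also defined over $B$, and so over $A^*$ by Lemma \ref{germ}(i). Therefore, for each $\sigma\in\Gamma$, the endomorphisms $\sigma\a\sigma^{-1}$ and $\a$ agree outside a flat, and so are equal.
\end{proof}

By induction, the claim gives $V\cap[t_1,\dots,t_n]=W+Rt_1+\dots+Rt_n$ for independent $t_i\in T$. This is the formula for $\cl$. In particular, the bases of $P^*$ are exactly the linear bases of $V$ over $W$. The group $\Gamma$ acts linearly and faithfully on $V$, fixes $W$ pointwise, and induces every bijection between two bases. This proves (ii).
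\end{proof}

\section{Countable categoricity does not transfer}\label{seccount}

\noindent
The only cardinal $\k\ge\l$ that Theorem \ref{main} leaves out is $\k=\l=\o$. We show that it has to be left out.

\begin{theorem}\label{countable}
There is a universal class, defined by an $L_{\o_1,\o}$ sentence in a countable vocabulary, that has arbitrarily large models and is categorical in $\o$ but in no uncountable cardinal.
\end{theorem}

\begin{proof}
The vocabulary has an $l$-ary function symbol $f_{l,k}$ for all $l\ge1$ and $k<\o$. We allow the empty structure. We will define finite sets $Y_n$ for $n\ge1$, with $Y_1$ a singleton. For a linear order $I$, put
$$G(I)=\{(S,y)\mid S\subseteq I\text{ finite and nonempty},\ y\in Y_{|S|}\},$$
and let $G_n=G(\{0,\dots,n-1\})$. The sizes of the $G_n$ strictly increase. By induction we make $G_n$ into a structure with the following properties.
\begin{enumerate}[(1)]
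\item For $S\subseteq n$, the natural bijection $G_{|S|}\to G(S)$ is an embedding into $G_n$.
\item Every proper substructure of $G_n$ is isomorphic to some $G_m$ with $m<n$.
\item Let $E\subseteq B\subsetneq G_n$ be substructures with $B\cong G_m$, and let $j:E\to G_h$ be an embedding with $h<m$. Then there is an embedding $g:G_h\to G_n$ with $g\circ j=id_E$.
\end{enumerate}
The structures $G_0$ and $G_1$ have no point and one point, respectively. Suppose $G_0,\dots,G_n$ have been defined, with $n\ge1$.

A \emph{system} is a finite set $X$ with a family of structures on subsets of $X$, called \emph{blocks}. We require that each block is isomorphic to one of $G_0,\dots,G_n$, that substructures of blocks are blocks, and that the intersection of two blocks is a substructure of both. Start with $X=\bigcup_{S\subsetneq n+1}G(S)$, taking as blocks the substructures of these $G(S)$. This is a system by (1) and (2), since $G(S)\cap G(S')=G(S\cap S')$.

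Let $E$ be a block and $j:E\to G_h$ an embedding with $h\le n$. To \emph{attach $G_h$ along $j$}, add a copy of $G_h$ that meets $X$ exactly in $E$, glued by $j$, and declare its substructures to be blocks. The result is again a system, because a new block meets an old one in a substructure of $E$.

Now run through the stages $m=n,n-1,\dots,1$. At stage $m$, consider each block $B\cong G_m$, each substructure $E\subseteq B$, each $h<m$ and each embedding $j:E\to G_h$, and attach $G_h$ along $j$. The blocks created at stage $m$ are smaller than $G_m$. So the process is finite, and every block isomorphic to $G_m$ in the final system was already present at stage $m$.

Let $Y_{n+1}$ be the set of added points, so that the final set $X=\{x_0,\dots,x_r\}$ is identified with $G_{n+1}$. On a tuple contained in a block, evaluate the function symbols in that block. On an $l$-tuple $a$ contained in no block, put $f_{l,k}(a)=x_{\min(k,r)}$. Such a tuple generates $X$, so the proper substructures of $G_{n+1}$ are exactly the blocks. Properties (1)--(3) follow.

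Let $\K$ be the class of structures all of whose finitely generated substructures are isomorphic to some $G_n$. It is universal and is defined by an $L_{\o_1,\o}$ sentence. By (1) and (2), $G(I)\in\K$ for every linear order $I$, so $\K$ has arbitrarily large models.

Let $N\in\K$ be infinite, let $E\subseteq N$ be a finite substructure, and let $j:E\to G_h$ be an embedding. Choose finite substructures $E\subseteq B\subsetneq B'\subseteq N$ with $|B|>|G_h|$. By (3), applied in $B'$, there is an embedding $g:G_h\to N$ with $g\circ j=id_E$. A back and forth argument now shows that $\K$ is categorical in $\o$.

Finally, let $e_i$ be the unique point of $G(\{i\})$. The sequence $(e_i)_{i<\o}$ in $G(\o)$ is order indiscernible by (1). It is not indiscernible, since $G_2=\{e_0,e_1\}$ and $f_{2,0}(e_0,e_1)=f_{2,0}(e_1,e_0)$ is one of these two points. By Lemma \ref{stab}(ii), $\K$ is not categorical in any uncountable cardinal.
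\end{proof}

This class is not first order axiomatisable, since two elements can generate arbitrarily large finite structures. So it does not decide the problem, stated by Givant and Shelah \cite{gs}, of whether a countable $\o$-categorical universal first order theory must be $\o_1$-categorical.

\end{document}
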